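\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Vor}{Vor}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mv}{mv}
\newcommand{\HYP}{\mathrm{HYP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[Lattice Delaunay simplices and toric degenerations]{Volumes of lattice Delaunay simplices and toric degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Delone asked in 1937 which volumes occur among the Delaunay simplices of a lattice. We prove that in dimension $d$ the normalized volume is at most $(Cd)^{d/2}$, and that every positive integer up to $(cd)^{d/2}$ is attained. The previous upper bound was $d!$ up to an exponential factor. The same order of growth governs the multiplicities in the toric degenerations attached to Voronoi tilings, and the coefficients of the facets of the hypermetric cone. We also show that the least number of vertices of the Voronoi cell of a generic lattice is $d^{d/2+o(d)}$.
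\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine, up to an exponential factor, how large a Delaunay simplex of a lattice can be. Let $\Lambda$ be a lattice in a $d$-dimensional Euclidean space. A \emph{Delaunay cell} is the convex hull of the lattice points nearest to a given point, and a \emph{Delaunay simplex} is a $d$-dimensional Delaunay cell with $d+1$ vertices. These cells are the basic objects in Voronoi's reduction theory of quadratic forms \cite{Vor08}. They also describe the components of degenerate abelian varieties \cite{AN99} and the faces of the hypermetric cone \cite{DL97}.

\subsection{Delone's question}

The \emph{normalized volume} of a lattice $d$-simplex is the index in $\Lambda$ of the subgroup generated by its edge vectors. For a Delaunay simplex it equals $1$ if $d\leq4$, and it can be larger from dimension $5$ on. Delone \cite{Del37} asked which values are possible. Denote by $\mv(d)$ the largest one.

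Erdahl and Rybnikov \cite{ER02} constructed Delaunay simplices of volume $d-3$. Santos, Sch\"urmann, and Vallentin \cite{SSV07} found much larger ones when $d+1$ is a power of $2$ (see Example~\ref{ex-SSV}). The known upper bound is due to Lov\'asz \cite[\S\,14.2]{DL97}. In these dimensions, the two results read
\begin{equation}\label{old-bounds}
\frac{(d+1)^{(d+3)/2}}{4^d}\leq\mv(d)\leq\frac{2^d\,d!}{\binom{2d}{d}}.
\end{equation}
So $\log\mv(d)/(d\log d)$ was known to lie asymptotically between $1/2$ and $1$. We show that it tends to $1/2$.

\subsection{Relation with toric degenerations}

An integral positive definite quadratic form on $\Lambda$ determines a toric family over $\mathbb{A}^1$, whose fan is the cone over the Voronoi tiling. This is the toric model behind Mumford's construction of degenerating abelian varieties \cite{Mum72}. The components of its central fiber correspond to the maximal Delaunay cells. Alexeev and Nakamura \cite{AN99} observed that this fiber can be non-reduced when the vertices of a cell do not generate the lattice.

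The multiplicity of a component depends on the exponent of the corresponding finite quotient of $\Lambda$, rather than on its order. For the simplices of \cite{SSV07} the exponent divides $d+1$. To find the true size of the multiplicities we therefore need large Delaunay simplices with cyclic quotient.

\subsection{Main results}

Throughout, $\kappa$ is the absolute constant in Theorem~\ref{thm-stable}, and
\[
\beta_d=\left(\frac{d+1}{2\pi e}\right)^{d/2}.
\]

\begin{theorem}[Theorems~\ref{thm-upper} and \ref{thm-lower}]\label{main}
A Delaunay simplex of dimension $d$ has normalized volume at most $\kappa^{d/2}(d+1)^{(d+1)/2}$. If $d$ is sufficiently large, then every positive integer $N\leq\beta_d/5$ is the normalized volume of a regular Delaunay simplex of dimension $d$ with cyclic quotient group. In particular,
\[
\mv(d)=d^{d/2}e^{O(d)}.
\]
\end{theorem}

The upper bound comes from enclosing the Voronoi cell in an ellipsoid of volume at most $C^d\det\Lambda$. This relies on the work of Regev and Stephens-Davidowitz on stable lattices \cite{RSD24} and on the solution of the slicing problem by Klartag and Lehec \cite{KL25}. In Corollary~\ref{cor-count-width} we deduce that there are $d^{d^2/2}e^{O(d^2)}$ Delaunay simplices up to equivalence, and that their largest lattice width has order $\sqrt d$. We do not determine the base of the exponential factor in Theorem~\ref{main} (see Remark~\ref{rmk-constant}).

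In \S\,\ref{sec-families} we turn to the toric families $X_q(\mathbf v)\rightarrow\mathbb{A}^1$ obtained by superimposing any number $m$ of translates of the Voronoi tiling of a form $q$. Mumford's model is the case $m=1$.

\begin{theorem}[Theorem~\ref{thm-multiplicities}]
The components of the central fiber of $X_q(\mathbf v)\rightarrow\mathbb{A}^1$ have multiplicity at most $(4\kappa d)^{d/2}$. If $d$ is sufficiently large, then every positive integer up to $\beta_d/5$ occurs as a multiplicity, already for $m=1$.
\end{theorem}

Call a lattice \emph{generic} if all its Delaunay cells are simplices. Its Voronoi cell then has at most $(d+1)!$ vertices, with equality when all the simplices have volume $1$. The next result concerns the opposite extreme. It shows that even the average Delaunay simplex of a lattice can have volume $d^{d/2-o(d)}$.

\begin{theorem}[Theorem~\ref{thm-vertices}]
The least number of vertices of the Voronoi cell of a generic lattice of rank $d$ is $d^{d/2+o(d)}$.
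\end{theorem}

Finally, in \S\,\ref{sec-hyp} we consider the hypermetric cone $\HYP_m$. Deza, Grishukhin, and Laurent \cite{DGL93} proved that it is polyhedral, and Lov\'asz's estimate in \eqref{old-bounds} was obtained to bound the coefficients of its facets.

\begin{theorem}[Theorem~\ref{thm-hyp}]
The largest coefficient needed to define $\HYP_m$ is $m^{m/2}e^{O(m)}$, and $\HYP_m$ has $m^{m^2/2}e^{O(m^2)}$ facets.
\end{theorem}

\section{Voronoi cells and ellipsoids}

We write $\det\Lambda$ for the covolume of a lattice in its linear span, and $\mu(\Lambda)$ for its covering radius. The Voronoi cell is
\[
\Vor(\Lambda)=\{x\in\Lambda_\R\mid |x|\leq|x-\lambda|~\textrm{for all}~\lambda\in\Lambda\}.
\]

\begin{definition}
A lattice $\Gamma$ is \emph{stable} if $\det\Gamma=1$ and $\det\Gamma'\geq1$ for every nonzero sublattice $\Gamma'\subseteq\Gamma$.
\end{definition}

Every lattice has a \emph{canonical filtration} $0=\Lambda_0\subsetneq\ldots\subsetneq\Lambda_r=\Lambda$ by primitive sublattices \cite{Gra84}, \cite[\S\,2]{RSD24}. Let $W_i$ be the span of $\Lambda_i$, let $U_i=W_i\cap W_{i-1}^\perp$, and identify $\Lambda_i/\Lambda_{i-1}$ with the orthogonal projection of $\Lambda_i$ to $U_i$. The property we need is that there are numbers $0<t_1<\ldots<t_r$ such that $t_i^{-1}(\Lambda_i/\Lambda_{i-1})$ is stable for all $i$.

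\begin{theorem}[{\cite[\S\,6]{RSD24} and \cite{KL25}}]\label{thm-stable}
There is an absolute constant $\kappa$ such that $\mu(\Gamma)^2\leq\kappa k$ for every stable lattice $\Gamma$ of rank $k$.
\end{theorem}

More precisely, \cite{RSD24} gives $\mu(\Gamma)\leq2L_k\sqrt k$, where $L_k$ is the largest isotropic constant of a symmetric convex body of dimension at most $k$. The main theorem of \cite{KL25} is that $L_k$ is bounded.

In \cite{RSD24} the canonical filtration is used to estimate the covering radius of an arbitrary lattice. We apply that estimate to all the terms of the filtration at once.

\begin{proposition}\label{prop-ellipsoid}
Let $\Lambda$ be a lattice of rank $d$. Then there exists a linear automorphism $T$ of $\Lambda_\R$ such that $\det(T\Lambda)=1$ and $|Tx|^2\leq\kappa d$ for all $x\in\Vor(\Lambda)$.
\end{proposition}

\begin{proof}
Let $k_i=\dim U_i$, and let $T$ act on $U_i$ as multiplication by $t_i^{-1}$. As $\det\Lambda=\prod_it_i^{k_i}$, we have $\det(T\Lambda)=1$.

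Let $x\in\Vor(\Lambda)$ and write $x=x_1+\ldots+x_r$ with $x_i\in U_i$. For $\lambda\in\Lambda_i$, the vectors $x$ and $x-\lambda$ have the same component orthogonal to $W_i$. Hence $x_1+\ldots+x_i\in\Vor(\Lambda_i)$, and its length is at most $\mu(\Lambda_i)$. Approximating a point of $W_i$ first modulo $W_{i-1}$ and then along $W_{i-1}$ gives
\[
\mu(\Lambda_i)^2\leq\mu(\Lambda_i/\Lambda_{i-1})^2+\mu(\Lambda_{i-1})^2.
\]
By Theorem~\ref{thm-stable} it follows that
\[
S_i=\sum_{j\leq i}\left(|x_j|^2-\kappa k_jt_j^2\right)\leq0\quad\textrm{for}~i=1,\ldots,r.
\]
The numbers $t_i^{-2}$ are decreasing, so summation by parts yields
\[
|Tx|^2-\kappa d=\sum_{j=1}^rt_j^{-2}\left(|x_j|^2-\kappa k_jt_j^2\right)=t_r^{-2}S_r+\sum_{i<r}\left(t_i^{-2}-t_{i+1}^{-2}\right)S_i\leq0.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm-upper}
Let $v_0,\ldots,v_d$ be affinely independent vertices of a Delaunay cell of a lattice of rank $d$. Then $\Conv(v_0,\ldots,v_d)$ has normalized volume at most $\kappa^{d/2}(d+1)^{(d+1)/2}$.
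\end{theorem}

\begin{proof}
Let $c$ be a point to which all the $v_i$ are nearest, so that $c-v_i\in\Vor(\Lambda)$. Let $T$ be as in Proposition~\ref{prop-ellipsoid}, and consider the square matrix with rows $(\sqrt\kappa,T(c-v_i))$, $i=0,\ldots,d$. If $V$ is the normalized volume, then the determinant of this matrix is $\pm\sqrt\kappa\,V$. Each row has squared length at most $\kappa(d+1)$. By Hadamard's inequality, $\sqrt\kappa\,V\leq(\kappa(d+1))^{(d+1)/2}$.
\end{proof}

\section{Delaunay simplices with cyclic quotient}\label{sec-cyclic}

\subsection{Refining the lattice of a regular simplex}

Let $e_0,\ldots,e_d$ be the standard basis of $\R^{d+1}$ and set
\[
H=\Big\{x\in\R^{d+1}\Bigm|\sum x_i=1\Big\},\qquad A=\Big\{z\in\Z^{d+1}\Bigm|\sum z_i=0\Big\}.
\]
The regular simplex $\Delta=\Conv(e_0,\ldots,e_d)$ is inscribed in the ball $B=\{x\in H\mid|x|\leq1\}$, and its vertices are the only integral points of $B$. We enlarge $A$ by a random vector and check that $B$ acquires no new lattice points. This is an averaging argument of Minkowski--Hlawka type. Kantor \cite{Kan99} used one to produce wide lattice-free simplices.

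\begin{definition}
Let $N\geq1$. A vector $g\in\frac1NA$ is \emph{$N$-admissible} if $(e_0+jg+A)\cap B=\emptyset$ for all $0<j<N$. In this case we write $\Lambda_g=A+\Z g$.
\end{definition}

The condition only depends on $g$ modulo $A$. If it holds, then $\Lambda_g/A$ is cyclic of order $N$, because $e_0\in B$. Moreover, $(e_0+\Lambda_g)\cap B=\{e_0,\ldots,e_d\}$. Thus $\Delta-e_0$ is a Delaunay simplex of $\Lambda_g$ of normalized volume $N$.

\begin{lemma}\label{lem-admissible}
The proportion of classes in $\frac1NA/A$ which are not $N$-admissible is at most $e^{3/2}N/\beta_d+\varepsilon_d$, where $\varepsilon_d$ is independent of $N$ and tends to $0$ as $d\rightarrow\infty$.
\end{lemma}

\begin{proof}
Choose $g\in\frac1NA/A$ uniformly. Fix $0<j<N$ and let $n=N/\gcd(j,N)\geq2$. Then $jg$ is uniformly distributed in $\frac1nA/A$, a group of order $n^d$. So the probability that $e_0+jg+A$ meets $B$ is at most
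\[
P_n=n^{-d}\,\#\Big\{y\in\Z^{d+1}\Bigm|\sum y_i=n,~|y|\leq n\Big\}.
\]
Such a vector $y$ is determined by $(y_1,\ldots,y_d)$, which also has length at most $n$. Therefore, for every $s>0$ the number of these vectors is at most
\[
e^{\pi n^2/s^2}\Big(\sum_{k\in\Z}e^{-\pi k^2/s^2}\Big)^d\leq e^{\pi n^2/s^2}(1+s)^d.
\]
Taking $s=n\sigma$ with $\sigma=\sqrt{2\pi/(d+1)}$, we obtain
\[
P_n\leq e^{(d+1)/2}\left(1/n+\sigma\right)^d.
\]
We now sum over $j$, distinguishing two ranges.
\begin{itemize}
\item If $n\geq d/\sigma$, then $(1/n+\sigma)^d\leq e\sigma^d$, so $P_n\leq e^{3/2}/\beta_d$. These values of $j$ contribute at most $e^{3/2}N/\beta_d$.
\item Each $n<d/\sigma$ arises from at most $n$ values of $j$. Since $n\geq2$, together they contribute at most
\[
\varepsilon_d=(d/\sigma)^2\,e^{(d+1)/2}\left(1/2+\sigma\right)^d.
\]
\end{itemize}
As $\sqrt e<2$ and $\sigma\rightarrow0$, we have $\varepsilon_d\rightarrow0$.
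\end{proof}

\begin{theorem}\label{thm-lower}
Let $d$ be sufficiently large. For every positive integer $N\leq\beta_d/5$ there exists an $N$-admissible vector. Hence there is a regular Delaunay simplex of dimension $d$ with quotient group $\Z/N\Z$.
\end{theorem}

\begin{proof}
This follows from Lemma~\ref{lem-admissible}, because $e^{3/2}/5<9/10$.
\end{proof}

The following observation will be used in \S\,\ref{sec-families} and \S\,\ref{sec-hyp}.

\begin{lemma}\label{lem-three}
If $g$ is $N$-admissible, then every $x\in\Lambda_g\setminus A$ has at least three non-integral coordinates.
\end{lemma}

\begin{proof}
The coordinates of $x$ add up to $0$, so at least two of them are non-integral. If there are exactly two, then $e_0+x$ is congruent modulo $A$ to an interior point of an edge of $\Delta$. This point lies in $B$, which contradicts admissibility.
\end{proof}

\subsection{Number and width of Delaunay simplices}

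Two lattice simplices are \emph{equivalent} if an affine isomorphism of lattices carries one to the other. The \emph{lattice width} of a simplex is the least length of its image under a nonzero integral linear form.

\begin{corollary}\label{cor-count-width}
The following statements hold as $d\rightarrow\infty$.
\begin{itemize}
\item[(i)] There are $d^{d^2/2}e^{O(d^2)}$ equivalence classes of Delaunay simplices of dimension $d$.
\item[(ii)] The largest lattice width of a Delaunay simplex of dimension $d$ lies between two positive constant multiples of $\sqrt d$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $V=\mv(d)$. By evaluating integral linear forms on the edges at one vertex, we associate to a Delaunay simplex a sublattice of $\Z^d$ of index at most $V$. This sublattice determines the equivalence class. Counting Hermite normal forms, the number of such sublattices is
\[
\sum_{a_1\cdots a_d\leq V}\,\prod_{i=1}^da_i^{i-1}\leq V^{d+1}\prod_{i=1}^d\sum_{a\geq1}a^{i-d-2}\leq V^{d+1}\zeta(2)^d.
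\]
By the pigeonhole principle, each of them contains a nonzero vector with entries at most $V^{1/d}$ in absolute value. So the width is at most $2V^{1/d}$. Both upper bounds now follow from Theorem~\ref{thm-upper}.

For the lower bounds, let $d$ be large and choose a prime $p$ with $\beta_d/20\leq p\leq\beta_d/10$. By Lemma~\ref{lem-admissible}, more than half of the $p^d$ classes in $\frac1pA/A$ are $p$-admissible. They give at least $p^{d-1}/2$ distinct lattices $\Lambda_g$. At most $(d+1)!$ of these yield the same equivalence class, which proves (i).

Let $w=\lfloor(p/2)^{1/(d+1)}\rfloor$. If $\Delta-e_0$ has width less than $w$ in $\Lambda_g$, then there is a non-constant vector $\alpha\in\{0,\ldots,w-1\}^{d+1}$ with $\sum\alpha_ig_i\in\Z$. For each $\alpha$ this happens for a proportion $1/p$ of the classes $g$. As $w^{d+1}\leq p/2$, some $p$-admissible $g$ gives width at least $w$. This proves (ii).
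\end{proof}

\section{Toric families attached to Voronoi tilings}\label{sec-families}

\subsection{The families $X_q(\mathbf v)$}

Let $\Lambda\cong\Z^d$, and let $q\colon\Lambda\rightarrow\Z$ be a positive definite quadratic form, which we take as the squared Euclidean norm. For $y\in\Lambda^*_\R$, denote by $D_q(y)$ the set of $x\in\Lambda$ which minimize $q(x)-\langle y,x\rangle$. If $y$ is the scalar product with $2c$, then $D_q(y)$ is the set of lattice points nearest to $c$. The loci on which $D_q$ is constant are therefore the relatively open cells of a linear image $\mathcal V_q$ of the Voronoi tiling.

\begin{definition}
For $\mathbf v=(v_1,\ldots,v_m)\in(\Lambda^*)^m$, let $\mathcal S_q(\mathbf v)$ be the common refinement of the translates $\mathcal V_q-v_i$. The cones over the cells of $\mathcal S_q(\mathbf v)\times\{1\}$ form a rational fan in $\Lambda^*_\R\times\R$. We denote by $X_q(\mathbf v)\rightarrow\mathbb{A}^1$ the associated toric morphism, which is locally of finite type.
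\end{definition}

The components of the central fiber correspond to the vertices $y$ of $\mathcal S_q(\mathbf v)$. The multiplicity of a component is the last coordinate of the primitive generator of its ray \cite[\S\,4.1]{CLS11}. This is the order of $y$ in $\Lambda^*_{\mathbb Q}/\Lambda^*$.

The definition is a periodic analogue of \cite[Definition~3.4]{DRS22}. There the translates of a normal fan are superimposed, and cells without integral points detect non-reduced fibers \cite[Theorem~3.10]{DRS22}.

\begin{remark}\label{rmk-open}
Let $f$ be a polynomial of degree two on a lattice, with positive definite quadratic part. Then there is a finite set of lattice points outside which all polynomials of degree two close to $f$ are positive. In particular, a Delaunay simplex remains one under small changes of the quadratic form.
\end{remark}

\subsection{Multiplicities of the central fiber}

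\begin{theorem}\label{thm-multiplicities}
The following statements hold.
\begin{itemize}
\item[(i)] Every component of the central fiber of $X_q(\mathbf v)\rightarrow\mathbb{A}^1$ has multiplicity at most $(4\kappa d)^{d/2}$.
\item[(ii)] Let $d$ be sufficiently large and let $1\leq N\leq\beta_d/5$. Then there exists $q$ such that the central fiber of $X_q(0)\rightarrow\mathbb{A}^1$ has a component of multiplicity $N$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $y$ be a vertex of $\mathcal S_q(\mathbf v)$. Then the vectors $x-x'$, where $x,x'\in D_q(y+v_i)$ for some $i$, span $\Lambda_\R$. Choose $d$ linearly independent ones. Each of them satisfies
\[
\langle y,x-x'\rangle=q(x)-q(x')-\langle v_i,x-x'\rangle\in\Z.
\]
So the order of $y$ divides the index of the subgroup of $\Lambda$ that they generate. They all lie in $2\Vor(\Lambda)$. By Proposition~\ref{prop-ellipsoid} and Hadamard's inequality, the index is at most $(2\sqrt{\kappa d})^d$. This proves (i).

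For (ii), let $g$ be $N$-admissible and let $\Lambda=\Lambda_g$. Given any quadratic form $q\colon\Lambda\rightarrow\Z$, define $y_q\in\Lambda^*_\R$ by $\langle y_q,e_i-e_0\rangle=q(e_i-e_0)$ for all $i$. As $y_q$ is integral on $A$, its order modulo $\Lambda^*$ equals the order of
\[
\psi(q)=\langle y_q,g\rangle=\sum_ig_i\,q(e_i-e_0)\in\tfrac1N\Z/\Z.
\]
We claim that the homomorphism $\psi$ is surjective. Let $p$ be a prime dividing $N$, and write $a=Ng$. By Lemma~\ref{lem-three} applied to $(N/p)g$, there are distinct indices $i,j,k$ such that $p\nmid a_ia_ja_k$. The linear forms
\[
\alpha(x)=a_jx_i-a_ix_j,\qquad\alpha'(x)=a_kx_i-a_ix_k
\]
vanish at $g$, so they are integral on $\Lambda$. Using $\alpha(g)=\alpha'(g)=\sum_tg_t=0$, we find
\[
\psi(\alpha\alpha')=\sum_tg_t\,\alpha(e_t)\alpha'(e_t)=\frac{a_ia_ja_k}{N}.
\]
Thus the image of $\psi$ lies in no maximal subgroup, proving the claim.

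Choose $q_1$ with $\psi(q_1)=1/N$, and let $q_0(x)=N^3|x|^2$. Since $N^2|x|^2$ is integral on $\Lambda$, we have $\psi(q_0)=0$. Let $q=q_1+tq_0$ for a large integer $t$. Then $q$ is positive definite, and $\Delta-e_0$ is a Delaunay simplex for $q$ by Remark~\ref{rmk-open}. The corresponding vertex of $\mathcal V_q$ is $y_q$, which has order $N$.
\end{proof}

\subsection{The number of components}

If the lattice $(\Lambda,q)$ is generic, then the vertices of its Voronoi cell correspond to the Delaunay simplices containing $0$. Their number is $d+1$ times the number of components of the central fiber of $X_q(0)$ up to translation. Let $\nu(d)$ be the least number of vertices over all generic lattices of rank $d$.

We need two theorems of Rogers about a random lattice $\Gamma\subseteq\R^\ell$ of covolume $1$, chosen according to the invariant probability measure.
\begin{itemize}
\item[(R1)] Let $1\leq s<\ell$ and let $\varphi\geq0$ be a Borel function on $(\R^\ell)^s$. The expected sum of $\varphi$ over the linearly independent $s$-tuples in $\Gamma$ is $\int\varphi$ \cite{Rog55}.
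\item[(R2)] Let $K\subseteq\R^\ell$ be a ball of volume $\ell/10$. The expected measure of the complement of the image of $K$ in $\R^\ell/\Gamma$ is $O(e^{-\ell/10})$ \cite[Theorem~1]{Rog58}.
\end{itemize}

\begin{theorem}\label{thm-vertices}
There are absolute constants $c,C>0$ such that, for all large $d$,
\[
(cd)^{d/2}\leq\nu(d)\leq d^{d/2}(\log d)^{Cd}.
\]
\end{theorem}

\begin{proof}
In a generic lattice, the normalized volumes of the translation classes of Delaunay simplices add up to $d!$. Each class has $d+1$ members containing $0$. Hence $\nu(d)\geq(d+1)!/\mv(d)$, and the lower bound follows from Theorem~\ref{thm-upper}.

For the upper bound we take a random version of Rogers' construction of thin lattice coverings \cite{Rog59}, and we count the simplices which fit in a covering ball. Let $k$ be the least integer with $2^k\geq12\log d$, and let $\ell=d-k$. Let $r$ be the radius of a ball of volume $\ell/10$ in $\R^\ell$, and set
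\[
h=r/\sqrt\ell,\qquad R^2=r^2\left(1+(k+3)/\ell\right).
\]
Choose $\Gamma\subseteq\R^\ell$ at random as above. Then choose $u_1,\ldots,u_k\in\R^\ell/\Gamma$ uniformly and independently, and define
\[
L=\Big\{(x,hz)\in\R^\ell\times\R^k\Bigm| z\in\Z^k,~x\equiv\sum z_iu_i\pmod\Gamma\Big\}.
\]

\emph{Step 1: $\mu(L)<R$ with probability at least $2^{-k-1}$.} Let $Z_i\subseteq\R^\ell/\Gamma$ be the set of points at distance more than $r$ from all the subset sums of $u_1,\ldots,u_i$. Let $\delta_i$ be its measure. Since $Z_{i+1}=Z_i\cap(Z_i+u_{i+1})$, the conditional expectation of $\delta_{i+1}$ is $\delta_i^2$. By (R2) and $k+1$ applications of Markov's inequality, with probability at least $2^{-k-1}$ we have $2\delta_0\leq e^{-\ell/11}$ and $\delta_{i+1}\leq2\delta_i^2$ for all $i<k$. In that case,
\[
2\delta_k\leq(2\delta_0)^{2^k}\leq d^{-12\ell/11}<\ell^{-\ell}.
\]
Multiplication by $\ell$ on the torus maps a ball of radius $r/\ell$ onto a ball of radius $r$, and it multiplies measures by at most $\ell^\ell$. So every ball of radius $r/\ell$ has measure at least $\ell^{-\ell}(1-\delta_0)>\delta_k$, and it cannot lie in $Z_k$. Thus every point of the torus is within $r(1+1/\ell)$ of a subset sum of the $u_i$.

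Given $(x,y)\in\R^\ell\times\R^k$, choose $z\in\Z^k$ with $y/h-z\in[0,1]^k$, and apply this to $x-\sum z_iu_i$. We find a point of $L$ with second component in $h(z+\{0,1\}^k)$ whose squared distance from $(x,y)$ is at most $r^2(1+1/\ell)^2+kh^2<R^2$.

\emph{Step 2: a mean value formula.} Let $s=\ell-1$. Fix $z^1,\ldots,z^s\in\Z^k$ and a Borel function $\varphi\geq0$ on $(\R^\ell)^s$. We claim that the expected sum of $\varphi(x^1,\ldots,x^s)$ over the linearly independent tuples $(x^1,hz^1),\ldots,(x^s,hz^s)\in L$ is $\int\varphi$.

The action of $\mathrm{GL}_s(\Z)$ on tuples preserves linear independence and Lebesgue measure. So we may assume that $z^1,\ldots,z^a$ are linearly independent and that the other $z^j$ vanish. The tuple is then independent if and only if $x^{a+1},\ldots,x^s\in\Gamma$ are. Given $\Gamma$, the classes of $x^1,\ldots,x^a$ in $\R^\ell/\Gamma$ are uniform and independent. Hence summing over $x^1,\ldots,x^a$ and averaging over the $u_i$ amounts to integrating in these variables. The claim now follows from (R1).

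\emph{Step 3: counting subsets of a ball.} Let $Y$ be the number of linearly independent sets $F\subseteq L$ of size $s$ such that $F\cup\{0\}$ lies in a ball of radius $R$. Put
\[
\rho=\frac{R}{4\sqrt{d\log d}},\qquad R_1^2=R^2(1+2/d).
\]
Suppose that $F\cup\{0\}$ lies in the ball $B(p,R)$, and choose $w\in B(0,\rho)$ uniformly. A cap of the unit sphere of $\R^d$ cut off at distance $t$ from the origin has normalized measure at most $e^{-dt^2/2}$ \cite[Lemma~2.2]{Bal97}. Take $t=2\sqrt{(\log d)/d}$. For each $x\in F\cup\{0\}$, with probability at least $1-d^{-2}$ we have
\[
|x-p-w|^2\leq R^2+2tR\rho+\rho^2\leq R_1^2.
\]
So the centers $p'$ such that $F\cup\{0\}\subseteq B(p',R_1)$ form a subset of $B(0,R_1)$ of volume at least $\frac12\vol B(0,\rho)$.

For any center $p'=(x,y)$, the sum of the $\ell$-dimensional volumes of the sections of $B(p',R_1)$ at the heights $hz$, $z\in\Z^k$, is at most
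\[
\frac{\ell}{10}\left(\frac{R_1}{r}\right)^\ell\sum_{z\in\Z^k}e^{-\ell|hz-y|^2/(2R_1^2)}\leq\frac{\ell}{10}\,e^{(k+5)/2}\left(1+\sqrt{2\pi}\,\frac{R_1}{r}\right)^k\leq2\ell\cdot7^k
\]
for large $d$. By Step~2, the expected number of independent sets of size $s$ in $L\cap B(p',R_1)$ is at most $(2\ell\cdot7^k)^s/s!$. Integrating over $p'\in B(0,R_1)$ gives
\[
\mathbb E\,Y\leq2\left(\frac{R_1}{\rho}\right)^d\frac{(2\ell\cdot7^k)^s}{s!}=d^{d/2}(\log d)^{O(d)}.
\]

\emph{Step 4: conclusion.} By Step~1 and Markov's inequality, some $L$ satisfies both $\mu(L)<R$ and $Y\leq2^{k+2}\,\mathbb E\,Y$. Generic lattices are dense \cite{Vor08}, so we can choose a linear map $\gamma$ close to the identity such that $\gamma L$ is generic and $\|\gamma^{-1}\|\,\mu(\gamma L)<R$.

Consider a Delaunay simplex of $\gamma L$ containing $0$. Any $s$ of its nonzero vertices form the image under $\gamma$ of a set counted by $Y$. The remaining $k+1$ vertices define facets of $\Vor(\gamma L)$, and by Minkowski's bound there are fewer than $2^{d+1}$ such facets. Therefore $\nu(d)\leq2^{(d+1)(k+1)}Y\leq d^{d/2}(\log d)^{O(d)}$.
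\end{proof}

\section{The hypermetric cone}\label{sec-hyp}

The \emph{hypermetric cone} $\HYP_m$ consists of the real vectors $(c_{ij})_{1\leq i<j\leq m}$ such that
\begin{equation}\label{hyp-ineq}
\sum_{i<j}c_{ij}b_ib_j\leq0\quad\textrm{for all}~b\in\Z^m~\textrm{with}~\sum b_i=1.
\end{equation}
Finitely many of these inequalities suffice \cite{DGL93}. Let $\eta(m)$ be the least integer such that those with $\max_i|b_i|\leq\eta(m)$ define the cone.

We identify $(c_{ij})$ with the function $f(x)=-\sum_{i<j}c_{ij}x_ix_j$ on the hyperplane $\sum x_i=1$. These are exactly the polynomials of degree at most two on this hyperplane which vanish at the unit vectors. The quadratic part determines $f$ and can be arbitrary. We say that $f$ is \emph{definite} if its quadratic part is positive definite. In this language, $\HYP_m$ is the cone of those $f$ which are non-negative at the integral points. It contains $|x|^2-1$ in its interior by Remark~\ref{rmk-open}.

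\begin{lemma}\label{lem-facet}
In the notation of \S\,\ref{sec-cyclic}, let $p$ be a prime and let $g$ be $p$-admissible. Then there exists a non-integral point $u\in e_0+\Lambda_g$ such that $b=(pu,1-p)\in\Z^{d+2}$ defines a facet of $\HYP_{d+2}$. No other vector in \eqref{hyp-ineq} defines this facet.
\end{lemma}

\begin{proof}
We first find a definite $f\geq0$ on $e_0+\Lambda_g$ whose zeros are $e_0,\ldots,e_d$ and a single non-integral point $u$. Let $\mathcal U$ be the set of definite $f$ on $H$ which vanish at the $e_i$ and are positive at all the other integral points. It is open and convex. For non-integral $u\in e_0+\Lambda_g$, consider the hyperplane of those $f$ with $f(u)=0$. These hyperplanes are locally finite in $\mathcal U$ by Remark~\ref{rmk-open}.

They are also distinct. Indeed, suppose that $u_iu_j=\lambda u_i'u_j'$ for all $i\neq j$, with $\lambda\neq0$. By Lemma~\ref{lem-three}, both $u$ and $u'$ have at least three nonzero coordinates. So they have the same support, and the ratios $u_i/u_i'$ on it are all equal. As both points lie in $H$, we get $u=u'$.

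Now $f_0=|x|^2-1\in\mathcal U$ is positive at every non-integral point of $e_0+\Lambda_g$. Choose $i$ with $g_i\notin\Z$. Some point of $e_0+\Lambda_g$ satisfies $0<x_i<1$, and for small $\epsilon>0$ the function $f_1=\epsilon f_0+x_i(x_i-1)\in\mathcal U$ is negative there. A general segment from a point near $f_0$ to a point near $f_1$ crosses the hyperplanes one at a time. The first crossing gives the desired $f$ and $u$.

Next we add a coordinate, indexed by $*$. Let $\pi\colon\R^{d+2}\rightarrow\R^{d+1}$ be the linear map which fixes $e_0,\ldots,e_d$ and sends $e_*$ to $u$. It sends the integral points with coordinate sum $1$ into $e_0+\Lambda_g$. Since $p$ is prime, the integral vectors in its kernel are the multiples of $w=(pu,-p)$. Hence the integral zeros of $f\circ\pi$ are the points $e_j+kw$, with $j\in\{0,\ldots,d,*\}$ and $k\in\Z$.

Define $\xi\in\R^{d+2}$ by $\xi_*=-1$ and $\xi_i=-(p-2)/p$ for $0\leq i\leq d$, so that $\langle\xi,w\rangle=2$. There is a symmetric matrix $M$ with zero diagonal such that $Mw=\xi$. To see this, note that a vector $y$ orthogonal to all possible $Mw$ satisfies $y_iw_j+y_jw_i=0$ for $i\neq j$. This forces $y=0$, as $w$ has at least three nonzero coordinates. The function $G(x)=\frac12\langle x,Mx\rangle$ satisfies
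\[
G(e_j+kw)=k^2+\xi_jk.
\]
This is non-negative for all integers $k$. It vanishes only if $k=0$, or if $j=*$ and $k=1$.

Let $F_t=t\,f\circ\pi+G$. The quadratic part of $f\circ\pi$ is positive semidefinite with kernel $\R w$, and $G(w)=1$. So $F_{t_0}$ is definite for some $t_0$, and hence it is positive at all but finitely many integral points. For $t\gg t_0$ we conclude that $F_t\in\HYP_{d+2}$, and that its only integral zero other than the unit vectors is $b=e_*+w$. By Remark~\ref{rmk-open}, near $F_t$ the cone is defined by the inequality of $b$ alone, and all the other nontrivial inequalities are strict.
\end{proof}

\begin{theorem}\label{thm-hyp}
For all large $m$,
\[
\frac{\beta_{m-2}}{20}-1\leq\eta(m)\leq\kappa^{(m-1)/2}m^{m/2}.
\]
The number of facets of $\HYP_m$ is $m^{m^2/2}e^{O(m^2)}$.
\end{theorem}

\begin{proof}
For the upper bound we use the reduction to volumes in \cite[\S\,14.2]{DL97}. Let $b$ define a facet, and let $f$ lie in the relative interior of this facet. All the elements of $\HYP_m$ have positive semidefinite quadratic part. If the quadratic part of $f$ had a nonzero vector in its kernel, then that vector would lie in the kernel for every element of the facet. This imposes $m-1\geq2$ independent conditions, which is impossible. So $f$ is definite.

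It follows that $e_1,\ldots,e_m,b$ are vertices of one Delaunay cell, for the Euclidean structure given by the quadratic part of $f$. If $b_i\neq0$, then replacing $e_i$ by $b$ gives a simplex of normalized volume $|b_i|$. Theorem~\ref{thm-upper} now bounds $\eta(m)$, and there are at most $(2\eta(m)+1)^m$ facets.

For the lower bounds, let $d=m-2$ and choose a prime $p$ with $\beta_d/20\leq p\leq\beta_d/10$. By Lemma~\ref{lem-facet}, we have $\eta(m)\geq p-1$. The vector $b$ in that lemma determines $\Lambda_g=A+\Z(u-e_0)$. As in the proof of Corollary~\ref{cor-count-width}, there are at least $p^{d-1}/2$ such lattices, hence at least as many facets.
\end{proof}

\section{Explicit examples}

\begin{example}
Let $d=5$ and $g=\frac12(1,1,1,-1,-1,-1)$. All six coordinates of a point of $e_0+g+A$ are halves of odd integers, so its squared length is at least $3/2$. Thus $g$ is $2$-admissible, and we recover the classical five-dimensional Delaunay simplex of volume $2$. The proof of Theorem~\ref{thm-multiplicities}~(ii) turns it into a component of multiplicity $2$.
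\end{example}

\begin{example}\label{ex-SSV}
We recall the simplices of \cite{SSV07}. Let $d=2^k-1$, and let $\mathcal C\subseteq\{0,1\}^d$ be the binary simplex code, which has $d+1$ words. The lattice $\mathcal C+2\Z^d$ has covolume $2^d/(d+1)$, and its points nearest to $(\frac12,\ldots,\frac12)$ are the words of $\mathcal C$. They span a simplex of normalized volume $(d+1)^{(d+1)/2}/2^d$ in $\Z^d$, and hence of normalized volume $(d+1)^{(d+3)/2}/4^d$ in $\mathcal C+2\Z^d$.

For large $d$ this exceeds $\beta_d$, because $16<2\pi e$. So in these dimensions the new content of Theorem~\ref{thm-lower} lies in the cyclic quotients and in the full range of volumes. Theorem~\ref{thm-upper} shows that the simplices of \cite{SSV07} are optimal up to an exponential factor.
\end{example}

\begin{remark}\label{rmk-constant}
The lattice $\Z^k$ shows that $\kappa\geq1/4$, and it has been conjectured that Theorem~\ref{thm-stable} holds with $\kappa=1/4$ (see the discussion in \cite{RSD24}). With this value, Theorem~\ref{thm-upper} would be an equality for the simplex $\Conv(\mathcal C)$, whose vertices are vertices of the Delaunay cell $[0,1]^d$ of $\Z^d$. The conjecture would therefore give the exact exponential constant for simplices inscribed in Delaunay cells. For Delaunay simplices themselves, the limiting value of $\mv(d)^{2/d}/d$ remains open.
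\end{remark}

\end{document}
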